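\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\oM}{\overline{\MGL}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bL}{\mathbb L}
\newcommand{\tE}{\widetilde E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\defemph}[1]{\textbf{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

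\begin{document}

\title{Localizations of normed motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A localization of a normed motivic spectrum need not be normed. We determine when it is in two basic cases. Over an arbitrary base, we decide when a homotopy element can be inverted. In non-negative Chow degree the only obstructions come from real points, while in negative Chow degree the localization must also satisfy a form of \'etale descent. Over an algebraically closed field, we prove a thick subcategory theorem with norms: the finite localizations at $p$-torsion cellular spectra which preserve normed spectra are classified by two chromatic heights. The same methods give a nilpotence theorem for elements of non-negative Chow degree in any normed spectrum.
\end{abstract}

\maketitle

\section{Motivic Algebra and Localization}

Localizing a commutative ring is harmless until the ring has norms. Hill and Hopkins showed that a localization of $G$-spectra preserves commutative rings provided its acyclics are closed under norms \cite{HH}. They ended by observing that the same difficulty occurs in motivic homotopy theory, with the inversion of $\rho=[-1]$ over $\mathbb R$ as the example. Bachmann and Hoyois have since constructed motivic norms along finite \'etale maps, defined normed spectra, and proved the corresponding criterion \cite{BH}.

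The motivic criterion is hard to apply, since it involves every finite \'etale cover of every smooth scheme. There are also far more localizations to apply it to. Already over $\mathbb C$, the Hopf map $\eta$ is the first of many periodicities invisible to algebraic cobordism \cite{Andrews, Krause}, and the thick ideals are correspondingly richer than in topology \cite{Joachimi}. We show that the localizations compatible with norms nevertheless have a simple description. It is governed by the \defemph{Chow degree} $a-2b$ of an element of $\pi_{a,b}$.

\begin{theorem}\label{thm:Invert}
Let $E$ be a normed spectrum over a scheme $S$, let $x\in\pi_{a,b}E$, and let $A=E[x^{-1}]$. Then $A$ is a normed $E$-algebra if and only if both of the following hold.
\begin{enumerate}
\item[(R)] For every real closed field $R$ over $S$, the norm $N_{R(i)/R}(x)$ is invertible in $A_R[\rho^{-1}]$.
\item[(D)] Either $a\geq 2b$, or pullback along each finite \'etale surjection of smooth $S$-schemes is conservative on the $A$-modules on which $\rho$ is nilpotent.
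\end{enumerate}
\end{theorem}

In particular, if no residue field of $S$ can be ordered, then every element with $a\geq 2b$ can be inverted in every normed spectrum.

For finite localizations, fix an algebraically closed field $k$ and a prime $p$. Let $T=S^{2,1}$, and let $\cF\subset\SH(k)$ be the thick subcategory generated by the Moore spectra $T^j/p$ for $j\in\mathbb Z$. By an \defemph{ideal} of $\cF$ we mean a thick subcategory closed under smashing with $T^{\pm1}$. An object $X\in\cF$ has two heights:
\begin{itemize}
\item $m(X)$ is the least $h$ for which $\MGL[v_h^{-1}]\wedge X\neq0$;
\item $n(X)$ is the type of the \'etale realization of $X$, which we take to be $\infty$ if $p=\ch k$.
\end{itemize}
Let $\cI(m,n)$ be the ideal of all $X$ with $m(X)\geq m$ and $n(X)\geq n$.

\begin{theorem}\label{thm:Thick}
For an ideal $\cI\subset\cF$, the following are equivalent.
\begin{enumerate}
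\item The finite localization $L_\cI$ of $\SH(k)$ takes normed spectra to normed spectra.
\item There is a normed spectrum $E$ with $\cI=\{X\in\cF: E\wedge X=0\}$.
\item $\cI=\cI(m,n)$ for some $1\leq m\leq n\leq\infty$.
\end{enumerate}
If $p\neq\ch k$, then the ideals in \textup{(3)} are pairwise distinct. If $p=\ch k$, then they depend only on $m$, and they determine it.
\end{theorem}

So none of the exotic periodicities survives the requirement of compatibility with norms. There is a matching statement for elements, which is an analogue of the theorem of Devinatz, Hopkins and Smith \cite{DHS}.

\begin{theorem}\label{thm:Nilpotence}
Let $E$ be a normed spectrum over a scheme $S$, and let $x\in\pi_{a,b}E$ with $a\geq2b$. Then $x$ is nilpotent if and only if its images in $\MGL_{**}E$ and in $\pi_{**}E[\rho^{-1}]$ are nilpotent.
\end{theorem}

The bound cannot be improved, as $\eta\in\pi_{1,1}\bS$ over $\mathbb C$ shows. The element $\rho\eta\in\pi_{0,0}\bS$ over $\mathbb R$ shows that the second test is needed.

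Several cases of these results were known. Bachmann and Hoyois showed that integers can be inverted and that $\eta$ cannot \cite[\S12]{BH}. Bachmann and Hahn showed that classes from $\MGL_{2*,*}$ of a field can be inverted. They also proved that motivic homology detects the vanishing of normed $\MGL$-algebras away from the residue characteristics \cite{BHahn}. The nilpotence considered there is the weaker property of being invertible in no nonzero normed algebra. The equivariant model for Theorem~\ref{thm:Thick} is Hill's study of chromatic localizations and norms \cite{Hill}.

Our approach is to reduce everything to the Kummer and Artin--Schreier covers. In the Chow $t$-structure of \cite{GWX, BKWX}, both covers behave as though source and base were contractible, and the norm then yields a Frobenius which kills positive Chow degrees. This imitates the vanishing of Frobenius on the higher homotopy of a simplicial commutative ring \cite[\S11]{BS}. The idea that normed algebras resemble derived commutative rings, at the characteristic or modulo $\tau$, is due to Bachmann, Bachmann--Hopkins, and Bachmann--Burklund--Dundas--{\O}stv{\ae}r \cite{Strict, BHop, BBDO}.

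\subsection*{Standing Assumptions}
Schemes are quasi-compact and quasi-separated, ``normed'' means normed for smooth schemes, and ``commutative ring'' means $E_\infty$-ring. A subscript denotes pullback. The recent work \cite{BHop} is used only in Proposition~\ref{prop:K}, at the prime $p=\ch k$. Theorem~\ref{thm:Invert} does not depend on it.

\section{Norms and Cyclic Covers}

A finite \'etale map $q\colon U'\to U$ has a norm $N_q\colon\SH(U')\to\SH(U)$ \cite{BH}. This is a symmetric monoidal functor which preserves sifted colimits and is compatible with base change and composition. It is the smash product for a split cover, it sends the Thom spectrum of $V$ to that of $q_*V$, and it preserves $0$ if $q$ is onto. A normed spectrum $E$ over $S$ has compatible ring maps $N_qE_{U'}\to E_U$ whenever $U$ is smooth over $S$. Hence an element $x\colon P\to E_{U'}$, with $P$ invertible, has a norm $N_q(x)\colon N_qP\to E_U$.

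\begin{remark}
We also use these maps over fields $F$ above $S$, and over smooth curves over $F$. The covers and towers of covers that occur are disjoint unions of ones given by monic polynomials with invertible discriminant. They are therefore pulled back from smooth $S$-schemes, and we pull back the norm maps. Two such presentations are dominated by the scheme of isomorphisms between the two covers, which is again smooth over $S$. So the resulting maps are well defined up to homotopy, and they respect base change and composition.
\end{remark}

The motivic form of the Hill--Hopkins criterion is the following.

\begin{proposition}[{\cite[\S6, \S12]{BH}}]\label{prop:Criterion}
Let $q\colon U'\to U$ range over the finite \'etale covers of smooth $S$-schemes.
\begin{enumerate}
\item If $E$ is normed, then $E[x^{-1}]$ is a normed $E$-algebra if and only if each $N_q(x)$ is invertible in $E[x^{-1}]_U$.
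\item An idempotent commutative ring $L$ is normed if each unit $\bS\to N_qL_{U'}$ becomes an equivalence after smashing with $L_U$.
\end{enumerate}
\end{proposition}

Conditions of this kind can be checked over fields.

\begin{lemma}\label{lem:Points}
Let $A$ be a commutative ring over $S$ and let $C$ be a dualizable $A$-module. If $C$ vanishes over every residue field of $S$, then $C=0$.
\end{lemma}
\begin{proof}
The vanishing of $C$ is the equation $1=0$ in $\End_A(C)$, so it descends along filtered colimits of base rings. Suppose that $S=\Spec R$ and $C\neq0$. By Zorn's lemma we may replace $R$ by a quotient over which $C$ is nonzero, but over whose proper quotients $C$ is zero. The localization triangle shows that $C$ is nonzero over $R[1/f]$ for each $f\neq0$. If $fg=0$, then $R[1/f]$ is an $R/g$-algebra, so $g=0$. Thus $R$ is a domain, and $C$ is nonzero over its fraction field.
\end{proof}

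For a finite \'etale surjection $q\colon U'\to U$, let $Q=q_\sharp\bS\simeq q_*\bS$. Let $\tE_q$ be the cofiber of $|Q^{\wedge\bullet+1}|\to\bS$. This is an idempotent commutative ring with $q^*\tE_q=0$, and an object $W$ is zero if $q^*W$ and $\tE_q\wedge W$ are. In particular, the second alternative in (D) says that $\tE_q\wedge A/\rho=0$ for all $q$.

\begin{definition}
Let $F$ be a field and $p$ a prime, and assume that $F$ contains a primitive $p$th root of unity if $p\neq\ch F$. The \defemph{basic $p$-cover} $q\colon B'\to B$ is
\[
\mathbb G_m\to\mathbb G_m,\quad y\mapsto y^p\quad(p\neq\ch F),\qquad
\mathbb A^1\to\mathbb A^1,\quad y\mapsto y^p-y\quad(p=\ch F).
\]
We write $\tE=\tE_q$, we write $\Gamma\colon\SH(B)\to\SH(F)$ for the pushforward, and for $X\in\SH(F)$ we put
\[
N(X)=N_q(X_{B'}),\qquad\Phi(X)=\tE\wedge N(X).
\]
\end{definition}

This is a $C_p$-torsor. Its fiber over $1\in\mathbb G_m$ or $0\in\mathbb A^1$, which we call the base point, is split. Every cyclic extension of $F$ of degree $p$ is its fiber over a rational point. We have $q^*N(X)=X_{B'}^{\wedge p}$, and $N(T)\simeq T^p$ because $q_*\mathcal O$ is free. Finally,
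\begin{equation}\label{eq:Sections}
\Gamma(X_B)\simeq
\begin{cases}
X\vee\Sigma T^{-1}\wedge X & B=\mathbb G_m,\\
X & B=\mathbb A^1,
\end{cases}
\end{equation}
and the same formula computes $\Gamma(Q\wedge X_B)$. The second summand is generated by the symbol $[t]$ of the coordinate. Since $\Gamma$ preserves colimits, it follows that
\begin{equation}\label{eq:Projection}
\Gamma(X_B\wedge W)\simeq X\wedge\Gamma(W)
\end{equation}
for all $W$ in the localizing subcategory generated by the $T^j$ and the $Q\wedge T^j$.

\begin{lemma}\label{lem:Exact}
The functor $\Phi$ preserves all colimits.
\end{lemma}
\begin{proof}
By distributivity \cite[\S5]{BH}, $N(X\vee Y)$ is the sum of $N(X)$, $N(Y)$, and a term induced from the scheme of proper nonempty subsets of the fibers of $q$. Since $p$ is prime, that scheme is a disjoint union of copies of $B'$, so $\tE$ kills the last term. Thus $\Phi$ preserves finite sums as well as sifted colimits.
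\end{proof}

We will use Morel's identification $\pi_{0,0}\bS=GW(F)$, and his relation $[u]^2=[u]\rho$ for a unit $u$ \cite{Morel}. Recall also that $\rho$ is nilpotent over a field which cannot be ordered.

\begin{lemma}\label{lem:Sylow}
Let $F'$ be a finite \'etale algebra over a field $F$, and let $p$ be a prime. There is a finite separable extension $F_1/F$ with the following properties.
\begin{enumerate}
\item Base change to $F_1$ is conservative on $p$-local spectra on which $\rho$ is nilpotent.
\item Each factor of $F'\otimes_FF_1$ is reached from $F_1$ by a tower of fibers of basic $p$-covers.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite Galois extension which splits $F'$ and contains the $p$th roots of unity. Let $F_1$ be the fixed field of a Sylow $p$-subgroup. Then $F_1$ contains those roots of unity, and (2) follows from the structure of $p$-groups.

If $W_{F_1}=0$, then the Euler characteristic of $\Spec F_1$ acts as zero on $W$. This element of $GW(F)$ is the sum of $[F_1:F]$, which is prime to $p$, and of elements $\pm\eta[u]$, whose squares are divisible by $\rho$. It therefore acts invertibly on any $W$ as in (1).
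\end{proof}

\section{Inverting an Element}

We start from the example of Hill and Hopkins, which explains condition (R).

\begin{example}
Over $\mathbb R$, the element $\rho\in\pi_{-1,-1}\bS$ has Chow degree $1$. It becomes nilpotent over $\mathbb C$, so $N_{\mathbb C/\mathbb R}(\rho)$ is nilpotent. The nonzero ring $\bS[\rho^{-1}]$ is therefore not normed.
\end{example}

Once $\rho$ is nilpotent, a class over $B$ is determined up to nilpotents by its value at the base point. This removes the obstruction in non-negative Chow degrees.

\begin{proposition}\label{prop:Kummer}
Let $E$ be normed over $S$, let $x\in\pi_{a,b}E$ have Chow degree $i\geq0$, and let $A=E[x^{-1}]$. Consider a basic $p$-cover over a field $F$ above $S$. Then $N(x)$ acts invertibly on $A_B/\rho$. If $i>0$, then moreover $\tE\wedge A_B/\rho=0$.
\end{proposition}
\begin{proof}
Replace $A_F$ by its $\rho$-completion. This does not change $A_B/\rho$, and $A_B$ is now complete because smooth pullback preserves limits. Let $J\subset\pi_{**}\Gamma(A_B)$ be the kernel of evaluation at the base point. By \eqref{eq:Sections}, $J$ is zero or is generated by $[t]$. So the square of any homogeneous element of $J$ is divisible by $\rho$.

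If $i=0$, then $N(x)$ is a map out of $N(T^b)\simeq T^{pb}$. Its value at the base point is a unit times $x^p$. Hence $N(x)$ is a unit plus an element of $J$, and it acts invertibly on $A_B/\rho$.

Suppose that $i>0$, so that $N(x)$ is a map out of $N(S^i)\wedge T^{pb}$. Since $N$ is pointed, there is an assembly map $\delta\colon S^i\to N(S^i)$. By Lemma~\ref{lem:Exact}, $\tE\wedge\delta$ is an equivalence. At the base point, $\delta$ is the diagonal $S^i\to S^{ip}$, which is null. Thus $e=N(x)\circ\delta$ lies in $J$. Consider the ring map
\[
f\colon A_B\to A_B[N(x)^{-1}]\times(\tE\wedge A_B).
\]
It is an equivalence over $B'$, where $N(x)$ becomes $x^p$. The cofiber of $\tE\wedge f$ is $\tE\wedge A_B[e^{-1}]$, on which $\rho$ is invertible. So $f$ is an equivalence modulo $\rho$, and $A_B$ is the product of the $\rho$-completions of the two factors.

Let $\epsilon$ be the idempotent belonging to the second factor. It vanishes over $B'$, hence at the base point. So $\epsilon\in J$, and $\epsilon=\epsilon^2$ is divisible by $\rho$. It follows that $\epsilon$ acts as zero on $A_B/\rho$, which says that $\tE\wedge A_B/\rho=0$. The invertibility of $N(x)$ on $A_B/\rho$ can now be checked over $B'$.
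\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Invert}]
Suppose that $A$ is a normed $E$-algebra. The norm of a unit is a unit, which gives (R). If $a<2b$, then $x^{-1}\in\pi_{**}A$ has positive Chow degree. Applying Proposition~\ref{prop:Kummer} to $A$ and $x^{-1}$, we see that base change along any fiber of a basic cover is conservative on $A$-modules on which $\rho$ is nilpotent. By Lemma~\ref{lem:Sylow}, applied at each prime, the same holds for every finite separable extension of fields above $S$. So $\tE_q\wedge A/\rho$ vanishes at all points, and Lemma~\ref{lem:Points} gives (D).

Conversely, assume (R) and (D). By Proposition~\ref{prop:Criterion} and Lemma~\ref{lem:Points}, we must show that $N_{F'/F}(x)$ is invertible in $A_F$ for each field $F$ above $S$ and each finite \'etale $F$-algebra $F'$. It suffices to prove invertibility on $A_F[\rho^{-1}]$ and on $A_F/\rho$.

Bachmann identifies $\SH(F)[\rho^{-1}]$ with sheaves of spectra on the space of orderings of $F$ \cite{RealEtale}. So the first of these can be checked over the real closures $R$ of $F$. There the norm is a product of copies of $x$ and of $N_{R(i)/R}(x)$, and (R) applies.

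Now consider $A_F/\rho$. If $a<2b$, then (D) allows us to pass to a field which splits $F'$, where the norm is a power of $x$. Let $a\geq2b$. By Lemma~\ref{lem:Sylow}, it suffices to show that the norm is invertible in $A$ when $F'$ is reached from $F$ by a tower of fibers of basic covers. For a tower of length one, this is Proposition~\ref{prop:Kummer} together with the previous paragraph. In general, let $F''\subset F'$ be the last step. Then $N_{F'/F''}(x)$ is invertible in $A_{F''}$, so it divides a power of $x$ in the Picard-graded homotopy of $E_{F''}$. Hence $N_{F'/F}(x)$ divides a power of $N_{F''/F}(x)$, which is invertible by induction.
\end{proof}

\section{The Chow Heart}

In this section and the next two, $k$ is algebraically closed and $p$ is a fixed prime. We write $\bL=\MU_*$ for the Lazard ring, with $v_0=p$ and $I_h=(v_0,\dots,v_{h-1})$. We collect the homotopy groups in Chow degree $i$ as
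\[
\pi_{[i]}W=\bigoplus_j\pi_{2j+i,j}W.
\]

\begin{definition}
A spectrum is \defemph{cellular} if it lies in the localizing subcategory generated by the $T^j$. It is \defemph{pure of length $r$} if it has a filtration with $r$ subquotients, each of the form $T^j$.
\end{definition}

Schubert cells exhibit the cofiber $\oM$ of $\bS\to\MGL$ as a filtered colimit of pure spectra whose cells have $j\geq1$ \cite[Appendix A]{BKWX}.

\begin{lemma}\label{lem:Top}
Suppose that $\pi_{[i]}W=0$ for $i>d$. Then $\pi_{[d]}W$ maps isomorphically onto the primitives in $\pi_{[d]}(\MGL\wedge W)$. Consequently, if $W$ is also cellular and $\MGL\wedge W=0$, then $W=0$.
\end{lemma}
\begin{proof}
The hypothesis passes to $\oM\wedge W$, so there is an exact sequence
\[
0\to\pi_{[d]}W\to\pi_{[d]}(\MGL\wedge W)\to\pi_{[d]}(\oM\wedge W).
\]
The same sequence for $\oM\wedge W$ embeds the last term in $\pi_{[d]}(\MGL\wedge\oM\wedge W)$, where primitives map to zero. The last claim follows by descending induction on $d$.
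\end{proof}

Away from the characteristic, we use the following description of the cellular category. It is due to Pstr\k{a}gowski and Gheorghe--Isaksen--Krause--Ricka over $\mathbb C$ \cite{Pst, GIKR}; see \cite{WO, BBX} for other algebraically closed fields.

\begin{theorem}\label{thm:Synthetic}
If $p\neq\ch k$, then $p$-complete cellular spectra are symmetric monoidally equivalent to $p$-complete even $\MU$-synthetic spectra, with $T$ corresponding to $\nu S^2$ and $\MGL$ to $\nu\MU$. In particular, there is a class $\tau\in\pi_{0,-1}\bS^\wedge_p$ with the following properties.
\begin{enumerate}
\item $\pi_{**}(\MGL/p)=(\bL/p)[\tau]$, and $\pi_{[i]}\bS/(p,\tau)=0$ for $i>0$.
\item The $p$-complete cellular spectra on which $\tau$ is invertible are symmetric monoidally equivalent to $p$-complete ordinary spectra, with $\MGL$ corresponding to $\MU$. The \'etale realization of $X\in\cF$ is the finite spectrum corresponding to $X[\tau^{-1}]$.
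\item If $M$ is a generalized Moore spectrum with $\MU_*M=\bL/(p^{e_0},\dots,v_{n-1}^{e_{n-1}})$, then $\nu M$ lies in $\cF$ and has $\MGL$-homology $(\MU_*M)[\tau]$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $K_1=\bS/(p,\tau)$ if $p\neq\ch k$, and let $K_1=\bS/p$ if $p=\ch k$.
\end{definition}

\begin{proposition}\label{prop:K}
We have $\MGL_{**}K_1=\bL/p$, concentrated in Chow degree $0$, and $\pi_{[i]}K_1=0$ for $i>0$.
\end{proposition}
\begin{proof}
Only the case $p=\ch k$ remains. Bachmann and Hopkins prove the Hopkins--Morel isomorphism $\MGL/(a_1,a_2,\dots)\simeq H\mathbb Z$ at the characteristic, where the $a_i$ are polynomial generators of $\bL$ \cite{BHop}. It follows that the slices of $\MGL$ are $T^j\wedge H\mathbb Z\otimes\bL_{2j}$ and that the slice spectral sequence converges \cite{Spitzweck, Hoyois}. The mod $p$ motivic cohomology of $k$ is $\mathbb F_p$, in bidegree $(0,0)$ \cite{GL}. This gives the first claim.

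Next we show that $\bS/p$ has no homotopy in negative weights. The argument is modeled on the divisibility of the $K$-theory of perfect fields \cite{Hiller}. By Levine's comparison of slice towers \cite{Levine}, for $j\geq1$ the $S^1$-spectrum underlying $T^j\in\SH(\overline{\mathbb F}_p)$ lies in the localizing subcategory generated by the $W=\Sigma^\infty T\wedge U_+$ with $U$ smooth. It suffices to show that $p$ is invertible on the sections of such a $W$ over $k$.

Choose a model of $U$ over a field with $p^e$ elements. The $p^e$-power Frobenius acts naturally on all presheaves on smooth schemes over that field. It acts invertibly on sections over $k$, because $k$ is perfect. By naturality, it acts on $W$ as the smash product of the Frobenius maps of $\mathbb P^1$ and $U$. Over $\overline{\mathbb F}_p$ the first of these is stably multiplication by $p^e$ \cite{Morel}, so $p$ is invertible on the sections.

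Finally, let $I=\Sigma^{-1}\oM$. The cofiber of $I^{\wedge s+1}\wedge K_1\to I^{\wedge s}\wedge K_1$ is $\MGL\wedge I^{\wedge s}\wedge K_1$, whose homotopy lies in Chow degree $-s\leq0$. The cells of $I^{\wedge s}$ have weight at least $s$, so $I^{\wedge s}\wedge K_1$ has no homotopy in weights below $s$. Hence $\pi_{a,b}K_1=0$ for $a>2b$.
\end{proof}

Give $\SH(k)$ the $t$-structure whose connective part is generated under colimits and extensions by the $T^j$. An object is coconnective exactly when $\pi_{[i]}$ vanishes for $i>0$. Connective objects are closed under smash product, so the heart is a symmetric monoidal abelian category. A quotient of the unit in such a heart has a unique commutative ring structure, and unital maps between such quotients are ring maps. These give commutative rings and ring maps in $\SH(k)$.

The map $\bS\to K_1$ has connective fiber. By Proposition~\ref{prop:K}, $K_1$ is therefore a quotient of the unit in the heart, and $p=0$ in it.

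\begin{proposition}\label{prop:Kh}
For each $h\geq1$ there is a quotient $K_h\in\cF$ of the unit in the heart with $\MGL_{**}K_h=\bL/I_h$. The class $v_h$ lifts to $\pi_{[0]}K_h$, and $K_{h+1}=K_h/v_h$.
\end{proposition}
\begin{proof}
Suppose that $K_h$ is given. The class $v_h$ is primitive modulo $I_h$, so it lifts by Lemma~\ref{lem:Top}. The cofiber $K_h/v_h$ is connective, has no homotopy above Chow degree $1$, and has $\MGL$-homology $\bL/I_{h+1}$. By Lemma~\ref{lem:Top}, its $\pi_{[1]}$ vanishes too. So it lies in the heart, where it is a quotient of $K_h$.
\end{proof}

\section{Module Categories and the Frobenius}

Fix $h$ and write $K=K_h$. We would like to apply the relative norm of \cite[\S7]{HH} to $K$-modules. The ring $K$ need not be normed, but we will see that it has a norm for the basic $p$-cover after truncation.

Give $\SH(B)$ the $t$-structure generated by the $T^j$ and the $Q\wedge T^j$. Since $Q\wedge Q$ is a sum of copies of $Q$, connective objects are again closed under smash product. They include $\tE$ and the pullbacks of connective objects of $\SH(k)$.

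\begin{lemma}\label{lem:Connective}
The functors $\Gamma$ and $Q\wedge-$ are $t$-exact. The object $N(K)$ and the fiber of $\bS\to N(K)$ are connective.
\end{lemma}
\begin{proof}
By \eqref{eq:Sections}, $\Gamma$ takes the generators to connective objects, and so does $Q\wedge-$. Their left adjoints are pullback and $Q\wedge-$, which are right $t$-exact. This proves the first claim.

The fiber of $W\to\tE\wedge W$ is a colimit of sums of copies of $Q\wedge W$. So $W$ is connective whenever $\tE\wedge W$ and $Q\wedge W$ are. Now $\Phi$ preserves colimits and sends $T^j$ to $\tE\wedge T^{pj}$, so it preserves connective objects. Also $Q\wedge N(X)=Q\wedge X_B^{\wedge p}$. The second claim follows, since $K$ and the fibers of $\bS\to K$ and $\bS\to K^{\wedge p}$ are connective.
\end{proof}

\begin{definition}
Let $\bar K=\tau_{\leq0}(K_B)$ and $\tilde K=\tau_{\leq0}(\tE\wedge K_B)$.
\end{definition}

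Both are quotients of the unit in the heart, and $\tilde K$ is an algebra over $\bar K$ and over $\tE$. The next result says that $\bar K$ behaves like a constant Tambara functor.

\begin{proposition}\label{prop:Constant}
The maps
\[
K\to\Gamma\bar K,\qquad\Gamma\bar K\to\Gamma(Q\wedge\bar K),\qquad\Gamma\bar K\to\Gamma\tilde K
\]
are equivalences, and there is a map of commutative rings $N(K)\to\bar K$.
\end{proposition}
\begin{proof}
The summand $\Sigma T^{-1}\wedge K$ in \eqref{eq:Sections} is $1$-connective. By $t$-exactness, both $\Gamma\bar K$ and $\Gamma(Q\wedge\bar K)$ are therefore identified with $K$ by their unit maps. In particular the restriction between them is an equivalence, and $C_p$ acts trivially on the second.

In the heart, $\tilde K$ is the cokernel of the transfer $Q\wedge\bar K\to\bar K$. Transfer followed by restriction is the sum of the elements of $C_p$. After applying $\Gamma$ it is $p=0$. So $\Gamma$ kills the transfer, and the third map is an equivalence.

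The map $\bar K\to Q\wedge\bar K$ is a monomorphism in the heart. Indeed, it is bijective on maps from $T^j$ by the above. It is injective on maps from $Q\wedge T^j$ because it splits after smashing with the self-dual object $Q$.

The multiplication of $K$ gives a unital map $q^*N(K)=K_{B'}^{\wedge p}\to q^*\bar K$, and hence a unital map $\tau_{\leq0}N(K)\to Q\wedge\bar K$. By Lemma~\ref{lem:Connective}, the source is a quotient of the unit. So this map lands in the subobject $\bar K$, and the resulting map between quotients of the unit is a ring map.
\end{proof}

\begin{definition}
For $M$ in the thick subcategory of $K$-modules generated by the $K\wedge T^j$, the \defemph{Frobenius twist} of $M$ is the $K$-module
\[
\Fr(M)=\Gamma\big(\tilde K\wedge_{N(K)}N(M)\big).
\]
\end{definition}

Since $\tilde K$ is an $\tE$-algebra, we may replace $N$ by $\Phi$ in this formula. So $\Fr$ is exact, and $\Fr(K\wedge T^j)\simeq K\wedge T^{pj}$. Call a $K$-module pure of length $r$ if it has a filtration with $r$ subquotients of the form $K\wedge T^j$. Then $\Fr$ preserves this property.

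Now let $A$ be a commutative ring in $\SH(k)$ with a unital map $N(A)\to A_B$. Applying $N$ and then this map gives
\begin{equation}\label{eq:Power}
\Map(\bS,A\wedge M)\to\Map\big(\bS,A_B\wedge(\bar K\wedge_{N(K)}N(M))\big).
\end{equation}
Composing with $\bar K\to\tilde K$ and using \eqref{eq:Projection}, we obtain a natural transformation
\[
\varphi\colon\Map(\bS,A\wedge M)\to\Map(\bS,A\wedge\Fr(M)).
\]
Both sides are reduced excisive functors of $M$, so $\varphi$ is pointed and $\varphi_{\Sigma^{-1}M}=\Omega\varphi_M$. For $M=K$, it sends $1$ to $1$.

\begin{proposition}\label{prop:Frobenius}
If $M$ is pure of length $r$, then the iterate
\[
\varphi^r\colon\pi_{i,0}(A\wedge M)\to\pi_{i,0}(A\wedge\Fr^r(M))
\]
is zero for every $i>0$.
\end{proposition}
\begin{proof}
First let $M=K\wedge T^j$. The target of \eqref{eq:Power} is the space of sections of $A_B\wedge T^{pj}\wedge\bar K$. By Proposition~\ref{prop:Constant} and \eqref{eq:Projection}, restricting these sections to $B'$ is an equivalence. After restriction, \eqref{eq:Power} factors through
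\[
Z\xrightarrow{\Delta}Z^{\times p}\xrightarrow{\wedge}\Map\big(\bS,(A\wedge M)^{\wedge p}\big),\qquad Z=\Map(\bS,A\wedge M).
\]
The second map is null on each axis, so it is zero on $\pi_i$ for $i>0$. This proves the case $r=1$.

In general, choose a cofiber sequence $M'\to M\to K\wedge T^j$ with $M'$ pure of length $r-1$, and let $y\in\pi_{i,0}(A\wedge M)$. By the first case and naturality, $\varphi(y)$ maps to zero in $A\wedge\Fr(K\wedge T^j)$. It therefore comes from $A\wedge\Fr(M')$, and $\varphi^{r-1}$ kills it by induction.
\end{proof}

\begin{theorem}\label{thm:Detect}
Let $A$ be a commutative ring in $\SH(k)$ with a unital map $N(A)\to A_B$. If $\MGL\wedge A\wedge K_h=0$, then $A\wedge K_h=0$.
\end{theorem}
\begin{proof}
The unit of $A\wedge K$ lifts to $A\wedge K\wedge\Sigma^{-1}\oM$. By compactness, there are a pure $K$-module $M$ of some length $r$, a module map $\xi\colon\Sigma^{-1}M\to K$, and a class
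\[
y\in\pi_{0,0}(A\wedge\Sigma^{-1}M)=\pi_{1,0}(A\wedge M)
\]
with $\xi(y)=1$. Proposition~\ref{prop:Frobenius} now gives
\[
1=\varphi^r(1)=\Fr^r(\xi)\big(\varphi^r(y)\big)=0.\qedhere
\]
\end{proof}

\section{Finite Localizations}

We first realize the two heights by normed spectra. The class $v_h$ has Chow degree $0$, so $\MGL[v_h^{-1}]$ is normed by Theorem~\ref{thm:Invert}, as is $\bS[1/p]$. Suppose that $p\neq\ch k$. The completion $\bS^\wedge_p$ is normed \cite[\S12]{BH}, and $\tau$ has Chow degree $2$. So $\Lambda=\bS^\wedge_p[\tau^{-1}]$ is normed as well. If $p=\ch k$, put $\Lambda=0$. For $X\in\cF$, Theorem~\ref{thm:Synthetic} shows that
\begin{equation}\label{eq:TestN}
\Lambda\wedge\MGL[v_h^{-1}]\wedge X=0\iff h<n(X).
\end{equation}

\begin{lemma}\label{lem:Support}
Let $X\in\cF$ and $m=m(X)$.
\begin{enumerate}
\item $\MGL[v_h^{-1}]\wedge X=0$ if and only if $h<m$. In particular, $1\leq m\leq n(X)$.
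\item $K_h[v_h^{-1}]\wedge X=0$ for $1\leq h<m$. If $m=\infty$, then $K_1\wedge X=0$.
\item If $m<\infty$, then $\MGL\wedge K_m$ lies in the thick subcategory generated by the $T^j\wedge\MGL\wedge K_m\wedge X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $W=\MGL[v_h^{-1}]\wedge X$ vanishes if $W\wedge K_1$ does. This is clear if $p=\ch k$, since $p$ is nilpotent on $X$. Otherwise $\tau$ is invertible on $W$. But $\tau$ raises Chow degree, and the homotopy of the cellular spectrum $W$ is bounded below in Chow degree. So $W=0$.

The ring $\bL/p$ is coherent, so $\MGL_{**}(K_1\wedge X)$ is a finitely presented $\MU_*\MU$-comodule. By Landweber's theorem, it has a finite filtration by shifts of modules $\bL/I_j$ \cite{Landweber}. Its support is therefore empty or of the form $V(I_j)$. By the claim, it is empty if $m=\infty$ and is $V(I_m)$ otherwise. Together with \eqref{eq:TestN}, this gives (1).

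The spectra in (2) are cellular, bounded above in Chow degree, and $\MGL$-acyclic. They vanish by Lemma~\ref{lem:Top}.

For (3), let $R=\MGL\wedge K_m$. The mapping spectra between the $R$-modules $T^j\wedge R$ are discrete. So the thick subcategory they generate is the category of perfect complexes of graded $\bL/I_m$-modules. The complex $R\wedge X$ is obtained from $\MGL\wedge K_1\wedge X$ by taking cones of $v_1,\dots,v_{m-1}$, so it has full support by Nakayama's lemma. It is defined over a finitely generated polynomial subring of $\bL/I_m$, where it again has full support. Its twists then generate the unit, by the graded Hopkins--Neeman theorem \cite{DS}.
\end{proof}

The following statement is the heart of the classification.

\begin{theorem}\label{thm:Compare}
Let $E$ be a normed spectrum over $k$. Let $X,Y\in\cF$ satisfy $m(X)\leq m(Y)$ and $n(X)\leq n(Y)$. If $E\wedge X=0$, then $E\wedge Y=0$.
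\end{theorem}
\begin{proof}
We first show that $E\wedge K_1\wedge Y=0$. Let $m=m(X)$. If $m=\infty$, this is Lemma~\ref{lem:Support}(2). Otherwise $\MGL\wedge E\wedge K_m=0$ by Lemma~\ref{lem:Support}(3), and so $E\wedge K_m=0$ by Theorem~\ref{thm:Detect}. Suppose that $1\leq h<m$ and $E\wedge K_{h+1}\wedge Y=0$. Then $v_h$ is invertible on $E\wedge K_h\wedge Y$, so
\[
E\wedge K_h\wedge Y\simeq E\wedge K_h[v_h^{-1}]\wedge Y=0
\]
by Lemma~\ref{lem:Support}(2). Descending induction on $h$ proves the claim.

If $p=\ch k$, we are done. Otherwise $\tau$ is invertible on $E\wedge Y$, so $E\wedge Y\simeq E\wedge Y[\tau^{-1}]$. By Theorem~\ref{thm:Synthetic}(2) and the Hopkins--Smith theorem \cite{HS}, $Y[\tau^{-1}]$ lies in the thick subcategory generated by $X[\tau^{-1}]$. It is therefore killed by $E$.
\end{proof}

For an ideal $\cI\subset\cF$, recall that $L_\cI$ is given by smashing with an idempotent commutative ring $L$. The fiber $C$ of $\bS\to L$ lies in the localizing subcategory generated by $\cI$, and the objects of $\cF$ killed by $L$ are exactly those of $\cI$.

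\begin{proof}[Proof of Theorem~\ref{thm:Thick}]
If (1) holds, then (2) holds with $E=L$. Suppose that (2) holds. Since $\cI$ is closed under finite sums, some $X\in\cI$ minimizes both heights at once. Then $\cI=\cI(m(X),n(X))$ by Theorem~\ref{thm:Compare}. Conversely, \eqref{eq:TestN} and Lemma~\ref{lem:Support}(1) show that $\cI(m,n)$ consists of the objects of $\cF$ killed by the normed spectrum
\[
E=\bS[1/p]\times\prod_{h<m}\MGL[v_h^{-1}]\times\prod_{h<n}\Lambda\wedge\MGL[v_h^{-1}].
\]

It remains to show that $L$ is normed when $\cI=\cI(m,n)$, since a smash product of normed spectra is normed. Call a cover $q$ \emph{good} if $\bS\to N_qL$ becomes an equivalence after smashing with $L$. The norm along a good cover preserves $L$-equivalences. Hence good covers are closed under composition, and they are also closed under disjoint union and base change.

We show that the basic $\ell$-cover over $k$ is good for every prime $\ell$. Let $X\in\cI$. The object $N(X)$ is dualizable. By Lemma~\ref{lem:Exact}, it lies in the localizing subcategory generated by the $T^j$ and the $Q\wedge T^j$. Being compact, it lies in the thick subcategory they generate. So
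\[
Z=\Gamma\End(N(X))
\]
is a finite cellular spectrum, by \eqref{eq:Sections}. Since $E$ is normed and kills $X$, we have
\[
N(X)\wedge E_B\simeq N(X\wedge E)\wedge_{N(E)}E_B=0.
\]
By \eqref{eq:Projection}, $Z\wedge E=0$. The factor $\bS[1/p]$ shows that $Z\in\cF$, and so $Z\in\cI$. Thus $Z\wedge L=0$. This says that $1=0$ in the ring $\End(N(X))\wedge L_B$, so $N(X)\wedge L_B=0$.

It follows from Lemma~\ref{lem:Exact} that $\Phi(C)\wedge L_B=0$. So $\bS\to N(L)$ becomes an $L$-equivalence after smashing with $\tE$. Over $B'$ it is the unit of $L^{\wedge\ell}\simeq L$, which is an $L$-equivalence too. The basic $\ell$-cover is therefore good.

Since $\rho$ is nilpotent over $k$, Lemma~\ref{lem:Sylow} now shows that every finite \'etale cover of a field above $k$ is good. On a smooth $k$-scheme, the pullbacks to points are jointly conservative \cite[Appendix B]{BH}. So all covers are good, and $L$ is normed by Proposition~\ref{prop:Criterion}.

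Finally, $K_m$ has heights $(m,\infty)$. If $p\neq\ch k$ and $n<\infty$, let $M$ be a generalized Moore spectrum of type $n$ \cite{HS}. Then $\nu M$ has heights $(n,n)$ by Theorem~\ref{thm:Synthetic}(3), and $K_m\vee\nu M$ has heights $(m,n)$ for $m\leq n$. These objects and $0$ distinguish the ideals.
\end{proof}

We can now make precise the claim about exotic periodicities.

\begin{corollary}
Let $f$ be a self-map of $X\in\cF$, of any bidegree, which is nilpotent on $\MGL\wedge X$. If $E$ is normed and $E\wedge f$ is an equivalence, then $E\wedge X=0$.
\end{corollary}
\begin{proof}
An $\MGL$-module kills the cone of $f$ if and only if it kills $X$. So the two have the same heights, and Theorem~\ref{thm:Compare} applies.
\end{proof}

\section{Other Bases}

\subsection{Nilpotence}
Theorem~\ref{thm:Detect} asks for very little structure on $A$, and this allows us to move it to an arbitrary base.

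\begin{proposition}\label{prop:Vanish}
If $E$ is normed over $S$ and $\MGL\wedge E=0$, then $E=0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Points}, it suffices to show that $E_F=0$ for each residue field $F$. If $E$ vanishes over a separable closure of $F$, then it vanishes over a finite separable extension $F'$. The unital map $0=N_{F'/F}E_{F'}\to E_F$ then shows that $E_F=0$. So we may take $F$ to be separably closed.

Let $k\subset F$ be the algebraic closure of the prime field, let $f\colon\Spec F\to\Spec k$ be the projection, and let $A=f_*E_F$. It suffices to show that $1=0$ in $\pi_{0,0}A=\pi_{0,0}E_F$. Since $\MGL$ is cellular and $f_*$ preserves colimits, $\MGL\wedge A=0$. For each basic cover, the composite
\[
f^*N(A)\simeq N(f^*A)\to N(E_F)\to E_B
\]
is adjoint, by smooth base change, to a unital map $N(A)\to A_B$. So Theorem~\ref{thm:Detect} gives $A\wedge K_1=0$ at every prime.

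Over $k$, the rational sphere is $H\mathbb Q$ \cite[\S16.2]{CD}, which is an $\MGL$-algebra. Hence $A$ is rationally trivial, and it is killed by a positive integer. It is then a finite product of rings $A_{(p)}$, each killed by a power of $p$. If $p=\ch k$, then $A/p=A\wedge K_1=0$, so $A_{(p)}=0$.

If $p\neq\ch k$, then $\tau$ is invertible on $A_{(p)}$. The cellularization of $A_{(p)}$ is a ring with the same homotopy groups, and it is still $\MGL$-acyclic and $\tau$-periodic. By Theorem~\ref{thm:Synthetic}(2), it corresponds to an ordinary ring spectrum with trivial $\MU$-homology. This is zero by \cite{DHS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Nilpotence}]
Suppose that both images of $x$ are nilpotent, and let $A=E[x^{-1}]$. Then $A[\rho^{-1}]=0$, so (R) holds, and (D) holds because $a\geq2b$. By Theorem~\ref{thm:Invert}, $A$ is normed. Since $\MGL\wedge A=0$, Proposition~\ref{prop:Vanish} gives $A=0$. Thus $x$ is nilpotent. The converse is clear.
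\end{proof}

\begin{corollary}
Let $S$ be noetherian of finite dimension, and suppose that each prime is invertible on $S$ or in $E$. Then Theorem~\ref{thm:Nilpotence} holds with $H\mathbb Z$ in place of $\MGL$.
\end{corollary}
\begin{proof}
As before, $A=E[x^{-1}]$ is normed, and now $H\mathbb Z\wedge A=0$. Under our hypotheses, the main theorem of \cite{BHahn} says that this implies $\MGL\wedge A=0$.
\end{proof}

\subsection{What Remains}
Theorems~\ref{thm:Invert} and~\ref{thm:Nilpotence} place no condition on the base, and none on $E$ beyond its norms. Theorem~\ref{thm:Thick} allows any normed $E$, but the objects being killed are torsion, cellular, and defined over an algebraically closed field. Over a real field, condition (R) indicates that a third height, the type of the real realization, must enter. Outside the cellular category, one would first need to know whether a nonzero compact motive can be invisible to all the usual realizations. We have not settled either case.

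\end{document}
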